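\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\BBB}{{\mathcal B}}
\newcommand{\FFF}{{\mathcal F}}
\newcommand{\HHH}{{\mathcal H}}
\newcommand{\JJJ}{{\mathcal J}}
\newcommand{\KKK}{{\mathcal K}}
\newcommand{\QQQ}{{\mathcal Q}}
\newcommand{\TTT}{{\mathcal T}}
\newcommand{\VVV}{{\mathcal V}}
\newcommand{\XXX}{{\mathcal X}}
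\newcommand{\YYY}{{\mathcal Y}}
\newcommand{\ZZZ}{{\mathcal Z}}
\renewcommand{\bar}[1]{\overline{#1}}

\title{Compactified integrable systems of K3-Fano flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every smooth Fano 3-fold $V$ and every smooth anticanonical surface $S\subset V$, we extend the integrable system of intermediate Jacobians of the deformations of $V$ containing $S$ to a Lagrangian fibration of a projective symplectic variety. We determine when this variety is irreducible and when it is smooth.
\end{abstract}
\maketitle

\section*{Introduction}

A K3-Fano flag $(S,V)$ consists of a smooth complex Fano 3-fold $V$ and a smooth surface $S\in|-K_V|$. By Beauville \cite{B2}, the deformations of $V$ in which $S$ stays fixed form a smooth stack of dimension $n=h^{2,1}(V)$. Markushevich \cite{M} proved that the relative intermediate Jacobian over this stack is a Lagrangian fibration. Let $J\to B$ be the induced map of coarse spaces, over the connected component containing $V$. The base $B$ is not compact, and \cite{M} does not consider what happens at its boundary.

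In this paper, we compactify $J\to B$ for all flags with $n>0$, that is, for all members of the 46 families of Fano 3-folds with $h^{2,1}\neq0$, and with no genericity assumption on $S$. We prove that it is the restriction to $B$ of a Lagrangian fibration $\bar J\to\bar B$ of a projective symplectic variety with $\QQ$-factorial terminal singularities. Up to birational maps and locally trivial deformations, $\bar J$ depends only on the family of $V$. It is an irreducible symplectic variety, except for four families, where a K3 factor splits off. It is singular for exactly 13 families. In the other cases, its irreducible factors are of type $K3^{[m]}$ or OG10, so the construction produces no new hyperk\"ahler manifolds. The full statement is Theorem \ref{main}.

The singular cases include the sextic double solids, the quartics, and the complete intersections of types $(2,3)$ and $(2,2,2)$. They give irreducible symplectic varieties of dimensions $104$, $60$, $40$ and $28$ with $b_2\geq23$, fibered over weighted projective spaces. To our knowledge, these deformation types are new.

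Several of the smooth cases have been studied before. For intersections of two quadrics, a torsor under $J$ appears in the work of Hassett--Tschinkel \cite{HT}. The case of cubics is due to Beauville \cite{B1} and Hwang--Nagai \cite{HN}. Iliev--Manivel \cite{IM} constructed the open systems for prime Fano 3-folds and a general $S$. Laza--Sacc\`a--Voisin \cite{LSV} compactified the similar system formed by the hyperplane sections of a cubic 4-fold.

The closest earlier results are those of Sacc\`a \cite{Sa} and Liu--Liu--Xu \cite{LLX}. Sacc\`a reduced the existence of a symplectic compactification to a question in codimension one on a suitable compactification of the base. She also announced applications to even-dimensional Gushel--Mukai varieties. Liu, Liu and Xu applied her criterion to the cubic 5-folds containing a general cubic 4-fold, obtained an irreducible symplectic variety of dimension 42, and suggested treating the systems of \cite{IM} and \cite{M} in the same way. Their proof rests on the fact that a general degenerate member of the family has a single node.

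For Fano 3-folds, non-terminal degenerations occur in codimension one, already for cubics. We avoid describing them. We show that the nondegeneracy of the symplectic form on the N\'eron model can be tested on an infinitesimal neighborhood of $S$, along which the degenerate 3-folds are still smooth. The base is then compactified by a weighted projective space of such neighborhoods, in the spirit of Pinkham's deformations of negative weight \cite{Pi} and of the universal extensions of \cite{CDS}. This settles the general primitive Fano 3-folds. The other flags are reached by blowing up and by the specialization method of \cite{KLSV}.

In Sect.~\ref{models}, we collect the tools from the minimal model program. In Sect.~\ref{system}, we recall the integrable system and show that its form is extendable. The nondegeneracy criterion is proved in Sect.~\ref{neron}. It is applied to weighted projective families in Sect.~\ref{weighted}, and their weights are computed in Sect.~\ref{primitive}. Sect.~\ref{blowups} deals with arbitrary flags, and Sect.~\ref{smooth} identifies the smooth models. The main theorem is assembled in Sect.~\ref{final}.

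\section{Symplectic models}\label{models}

A holomorphic form on a smooth variety is \emph{extendable} if it extends to a smooth projective compactification. It is then regular on every smooth birational model. A \emph{symplectic model} of a variety $Y$ is a projective variety birational to $Y$, with $\QQ$-factorial terminal singularities and with a symplectic form on its smooth locus. Two such models are isomorphic in codimension one. A model is \emph{irreducible} if, on each of its finite quasi-\'etale covers, the symplectic form generates the algebra of reflexive forms.

We say that two models have the same \emph{type} if they are connected by a chain of birational maps and locally trivial deformations. The number $b_2$ depends only on the type. So do smoothness (\cite{N1}, \cite[Sect.~6]{GLR}) and irreducibility (\cite[Sect.~3]{BGL}). Irreducible models of the same type are equivalent under locally trivial deformations alone \cite[Theorem 6.16]{BL}. All Lagrangian fibrations of symplectic models are equidimensional \cite{Mt}.

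\begin{lemma}[Sacc\`a, \cite{Sa}; see {\cite[Theorem 3.1]{LLX}}]\label{sacca}
Let $X_0$ be a smooth quasi-projective variety with an extendable symplectic form, and $\pi:X_0\to P$ a morphism to a normal projective variety whose general fiber is a connected projective Lagrangian subvariety. If $\pi(X_0)$ contains all the points of codimension one of $P$, then $\pi$ extends to a Lagrangian fibration $X\to P$ of a symplectic model $X\supset X_0$.
\end{lemma}

The next lemma is a variant of the results of Koll\'ar--Laza--Sacc\`a--Voisin \cite{KLSV}.

\begin{lemma}\label{special}
Let $\YYY\to T$ be a smooth morphism from a quasi-projective variety to a smooth curve, whose very general fiber $Y_\tau$ is irreducible and has a symplectic model. Let $Y_0$ be a component of the fiber over $0\in T$, carrying an extendable, generically nondegenerate $2$-form. Then $Y_0$ has a symplectic model. It has the type of the models of $Y_\tau$ for all but countably many $\tau$ in an analytic neighborhood of $0$.
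\end{lemma}

\begin{proof}
We follow the proof of \cite[Theorem 1.1]{KLSV}, which is local on $T$. After a finite base change and a birational modification, $\YYY\to T$ is projective and semistable, $Y_0$ is birational to a component of the fiber over $0$, and divisors on $\YYY$ span the rational N\'eron--Severi group of a very general fiber. The relative minimal model program ends with a family $\ZZZ\to T$. By the last condition, a very general fiber $Z_\tau$ is $\QQ$-factorial, and hence is a symplectic model of $Y_\tau$.

The $2$-form shows that $Y_0$ is not uniruled. In this case, it is proved in loc.\ cit.\ that $Z_0$ is irreducible and birational to $Y_0$, with canonical singularities and $K_{Z_0}\equiv0$. The top power of the form therefore has no zeros on the smooth locus. So $Z_0$ is symplectic, and a $\QQ$-factorial terminalization $X\to Z_0$ is a symplectic model of $Y_0$.

By Namikawa \cite{N1}, the small deformations of $X$ are locally trivial, and the natural map $\Def(X)\to\Def(Z_0)$ is finite and surjective. Thus for $\tau$ near $0$ there is a small deformation $X_\tau$ of $X$ with a crepant bimeromorphic morphism to $Z_\tau$. The space $X_\tau$ is K\"ahler and Moishezon with rational singularities, hence projective \cite{N2}. When $Z_\tau$ is $\QQ$-factorial and terminal, it follows that $X_\tau\simeq Z_\tau$.
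\end{proof}

The last lemma adapts to singular varieties an argument from \cite[Sect.~6]{GLR}.

\begin{lemma}\label{complete}
Let $\pi:J\to B$ be a projective Lagrangian fibration over a normal quasi-projective variety of dimension $n$. Assume that $J$ is $\QQ$-factorial and terminal, that its symplectic form $\sigma$ is extendable, and that $J$ has a symplectic model. Then $\pi$ is the restriction of a Lagrangian fibration $\bar J\to\bar B$ of a symplectic model to an open subset $B\subset\bar B$.
\end{lemma}

\begin{proof}
Take a normal projective compactification of $J$ and a $\QQ$-factorial terminal relative minimal model over it \cite{BCHM}. This is a compactification of $J$, and its canonical divisor $\operatorname{div}(\sigma^n)$ is effective and disjoint from $J$. It has a good minimal model, so the minimal model program with scaling terminates \cite[Proposition 2.5]{La}. Its steps take place inside the support of $\operatorname{div}(\sigma^n)$. We obtain a symplectic model $X\supset J$.

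Embed $B$ in a projective space. The hyperplane sections pull back to a linear system on $X$ with no fixed components and no base points in $J$. Let $D$ be a general member. Then $\kappa(D)\geq n$. Since $D$ is trivial on a general fiber of $\pi$, the easy addition formula \cite[Chapter V]{Nk} gives $\kappa_\sigma(D)\leq n$. So the klt pair $(X,\epsilon D)$ is abundant and has a good minimal model \cite[Theorem 4.3]{GL}. The steps of its minimal model program are flops inside the base locus, so they do not affect $J$. They end with a symplectic model $\bar J\supset J$ on which $D$ is semiample.

Let $\bar J\to\bar B$ be the fibration defined by $D$. Its restriction to $J$ factors through a quasi-finite birational morphism $B\to\bar B$, which is an open immersion by Zariski's main theorem. The preimage of $B$ is $J$, because $J$ is dense in it and proper over $B$.
\end{proof}

\section{The integrable system}\label{system}

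We number the families of Fano 3-folds as in the tables of \cite{IP}, \cite{MM}; in particular, 1.1--1.10 have index one and 1.11--1.15 have index two. Let $\rho$ be the Picard number of $V$. One has $\rho\leq10$, and $\rho\leq4$ if $n>0$. The line bundle $L=-K_V|_S$ is ample, and
\begin{equation}\label{van}
H^0(S,L^{-j})=H^1(S,L^{-j})=H^0(S,\TTT_S\otimes L^{-j})=0\qquad(j\geq1).
\end{equation}

Let $\FFF$ be the stack of flags with a marking of $\Pic V$, and $\KKK$ the stack of K3 surfaces polarized by this lattice, with the class of $-K_V$ ample. The map $\FFF\to\KKK$ is smooth \cite{B2}. Let $\BBB$ be the connected component of its fiber over $S$ that contains $V$. An isomorphism in $\BBB$ is an isomorphism of 3-folds which is the identity on $S$. Let $\JJJ\to\BBB$ be the relative intermediate Jacobian, and $J\to B$ the map of coarse spaces.

Fix a nonzero $2$-form $\alpha_S$ on $S$, and let $\alpha_V\in H^0(\Omega^3_V(\log S))$ have residue $\alpha_S$. Contraction with $\alpha_V$ identifies $T_V\BBB=H^1(\TTT_V(-S))$ with $H^1(\Omega^2_V)$. The Lie algebra of $J(V)$ is $H^2(\Omega^1_V)$. By \cite{M}, $\JJJ$ carries a symplectic form $\sigma$ for which the fibers and the zero section are Lagrangian, and which induces the isomorphism
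\begin{equation}\label{phi}
\varphi:\Lie\JJJ\longrightarrow\Omega^1_\BBB,\qquad
\varphi(\xi)(a)=\int_V(a\lrcorner\,\alpha_V)\wedge\xi .
\end{equation}
It is the only holomorphic $2$-form that vanishes on the fibers and on the zero section and induces $\varphi$.

\begin{lemma}\label{coarse}
(i) For any family of lattice polarized K3 surfaces over a quasi-projective variety $T$, the stack $\FFF\times_\KKK T$ is separated and Deligne--Mumford, with a quasi-projective coarse space.

(ii) The points of $\BBB$ with nontrivial automorphisms form a subset of codimension at least $11-\rho$. In particular, $J$ is $\QQ$-factorial and terminal.
\end{lemma}

\begin{proof}
(i) The pair $(V,(1-\epsilon)S)$ is uniformly K-stable for $0<\epsilon\ll1$ \cite[Sect.~2]{ADL}. This condition is open and the flags are bounded, so one $\epsilon$ works for all of them. The stack of flags is thus open in a moduli stack of K-stable log Fano pairs, which has the stated properties \cite{Xu}. The stack $\FFF\times_\KKK T$ is finite over its product with $T$.

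(ii) Let $g\neq1$ fix $S$ pointwise. It has finite order by (i), and it acts trivially on $H^2(V)\subset H^2(S)$. As $S$ is ample, the fixed locus of $g$ consists of $S$ and of $k\geq0$ isolated points. The Lefschetz formula gives
$$
\operatorname{tr}(g|H^3(V))=2+2\rho-(24+k)\leq2(\rho-11).
$$
So at least $11-\rho$ eigenvalues of $g$ on $H^{2,1}(V)$ differ from $1$. Since $g$ preserves $\alpha_V$, the same holds on $T_V\BBB$. If $n>0$, then $J$ is locally the quotient of a symplectic manifold by a finite group acting freely outside codimension $7$. It is terminal by the Reid--Tai criterion.
\end{proof}

\begin{lemma}\label{extend}
Let $n>0$. The form $\sigma$ is extendable. Moreover, for a smooth projective model $\tilde J$ of $J$, there is a morphism of Hodge structures $\theta:H^2(S,\QQ)\to H^2(\tilde J,\QQ)$ with $\theta(\alpha_S)\neq0$.
\end{lemma}

\begin{proof}
We compare $\sigma$ with the form constructed in \cite[Sect.~1.1]{LSV}. Let $U\subset B$ be the locus with trivial automorphisms, $\VVV\to U$ the universal family, and $\bS=S\times U\subset\VVV$. The Abel--Jacobi maps of Fano 3-folds are surjective. Hence, by loc.\ cit., there is a codimension 2 cycle with rational coefficients on $J_U\times_U\VVV$ which induces the natural isomorphism $H^3(V)\simeq H^1(J(V))$ on each fiber.

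Choose smooth projective compactifications such that $\tilde\bS$ maps to $S$ and to $\tilde\VVV$. Let $\theta$ be the composition
$$
H^2(S)\longrightarrow H^2(\tilde\bS)\longrightarrow H^4(\tilde\VVV)(1)\longrightarrow H^2(\tilde J)
$$
of the pullback, the Gysin map and the correspondence given by the closure of the cycle. Let $\eta\in H^1(\tilde\VVV,\Omega^3)$ be the image of $\alpha_S$. The computation in loc.\ cit., which applies to any such family, shows that the $2$-form $\sigma'=\theta(\alpha_S)$ vanishes on the fibers, and that it induces the map $T_VU\to H^1(\Omega^2_V)$, $a\mapsto a\lrcorner\,\eta$.

Up to a nonzero constant, $\eta|_\VVV$ is the coboundary of $\alpha_S$ in the sequence
$$
0\to\Omega^3_\VVV\to\Omega^3_\VVV(\log\bS)\to\Omega^2_\bS\to0 .
$$
Cover $\VVV$ by open sets that are products over open subsets of $U$, compatibly with $\bS=S\times U$. The product structures give lifts $v_i$ of $a$, and lifts $\alpha_i$ of the relative form $\alpha_V$, with $v_i\lrcorner\,\alpha_i=0$ and with residue $\alpha_S$. The coboundary is represented by $\alpha_j-\alpha_i$, and
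$$
\bigl(v_i\lrcorner\,(\alpha_j-\alpha_i)\bigr)|_V=(v_i-v_j)\lrcorner\,\alpha_V .
$$
Here $v_i-v_j$ is a Kodaira--Spencer cocycle of $a$. So $\sigma'$ induces a nonzero constant multiple of $\varphi$. Subtract from $\sigma'$ the pullback of its restriction to the zero section. The result is extendable, and by uniqueness it is a nonzero multiple of $\sigma$.
\end{proof}

\section{N\'eron models}\label{neron}

Let $U$ be a smooth variety of dimension $n$, and $f:\XXX\to U$ a projective morphism from a smooth variety. Assume that $f$ is smooth along a divisor $\bS=S\times U\subset\XXX$, and that over a dense open subset $U^\circ$ it is a family of flags belonging to $\BBB$. We assume nothing about the other fibers $X_u$ away from $S$. The normal bundle of $S$ in each $X_u$ is $L$, because $\Pic S$ is discrete.

Near $\bS$, a tangent vector to $U$ has local lifts that are horizontal along $\bS=S\times U$. Their differences define Kodaira--Spencer maps
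$$
\kappa_u:T_uU\longrightarrow H^1\bigl(kS,\TTT_{X_u}(-S)|_{kS}\bigr),\qquad k\geq1 .
$$
If $\kappa_u(a)=0$, then the first order deformation of the scheme $(k+1)S\subset X_u$ in the direction $a$ has a trivialization which is the identity on $S$.

\begin{proposition}\label{criterion}
Assume that for some $k$ and for all $u\in U$,
\begin{itemize}
\item[(a)] the sequence $0\to\TTT_S\to\TTT_{X_u}|_S\to L\to0$ does not split;
\item[(b)] $\kappa_u$ is injective.
\end{itemize}
Then for every prime divisor $D\subset U$, the family $\JJJ_{U^\circ}$ extends to a smooth group scheme $G$ over a neighborhood of the generic point of $D$, such that $\sigma$ extends to $G$ and is nondegenerate along the zero section.
\end{proposition}

\begin{proof}
By (b), $U^\circ\to\BBB$ is \'etale. Consider the exact sequence
$$
0\to\Omega^1_{\XXX/U}\to\Omega^1_{\XXX/U}(k\bS)\to\QQQ\to0 .
$$
The sheaf $\QQQ$ is locally free on $k\bS$, hence flat over $U$. By \eqref{van}, $\alpha_S$ lifts uniquely to a generator of $\omega_{\XXX/U}(\bS)|_{k\bS}$. Over $U^\circ$, this generator is the restriction of $\alpha_V$. Serre duality on $kS$ now reads
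$$
H^i(\QQQ_u)^\vee\simeq H^{2-i}\bigl(kS,\TTT_{X_u}(-S)|_{kS}\bigr).
$$
The sheaf on the right is filtered with quotients $\TTT_{X_u}|_S\otimes L^{-j}$, $1\leq j\leq k$. They have no sections, by \eqref{van} and (a). So $H^2(\QQQ_u)=0$, and $R^1f_*\QQQ$ commutes with base change. The pairing with the Kodaira--Spencer class defines a map
$$
\psi:R^1f_*\QQQ\longrightarrow\Omega^1_U
$$
whose fiber at $u$ is the transpose of $\kappa_u$. By (b), $\psi$ is surjective.

Let $\delta:R^1f_*\QQQ\to R^2f_*\Omega^1_{\XXX/U}$ be the coboundary map. For a smooth fiber $V$, the transpose of $\delta$ is the restriction from $H^1(\TTT_V(-S))$ to $H^1(\TTT_V(-S)|_{kS})$. Comparing with \eqref{phi}, we get, up to a nonzero constant,
\begin{equation}\label{factor}
\psi=\varphi\circ\delta\qquad\text{over }U^\circ .
\end{equation}

We now shrink $U$ freely around the generic point of $D$. Let $p:U'\to U$ be a cyclic cover of degree $m$, totally ramified along $D$, over which $f$ has a semistable model $f':\XXX'\to U'$ mapping to $\XXX$. The monodromy becomes unipotent, so the pullback of $\JJJ$ extends to a semiabelian scheme $G'\to U'$. Let $\bar\HHH$ be the canonical extension of the Hodge bundle $\HHH^3$ over $U'$. By \cite[Chapter VI]{FC} and \cite{St},
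$$
\Lie G'=\bar\HHH/F^2\bar\HHH=R^2f'_*\Omega^1_{\XXX'/U'}(\log),
$$
where the logarithmic poles are along the fibers over $p^{-1}(D)$. Let $G$ be the fixed locus of $\mu_m$ in the Weil restriction of $G'$ to $U$. By \cite{Ed}, it is a smooth group scheme extending $\JJJ$, and $\Lie G=(p_*\Lie G')^{\mu_m}$.

Sections of $R^2f_*\Omega^1_{\XXX/U}$ pull back to invariant sections of $\Lie G'$. Hence $\delta$ induces a map $R^1f_*\QQQ\to\Lie G$. The form $\sigma$ extends to $G$ by Lemma \ref{extend}, so $\varphi$ extends to a map $\Lie G\to\Omega^1_U$. By \eqref{factor}, the composition of these two maps is the surjection $\psi$. Thus $\Lie G\to\Omega^1_U$ is an isomorphism. The fibers of $G$ are isotropic, so $\sigma$ is nondegenerate along the zero section.
\end{proof}

\section{Weighted projective bases}\label{weighted}

Suppose that $V$ is the zero locus of a transversal section $f$ of a vector bundle $E$ on a smooth quasi-projective variety $Y$. Suppose that $-K_V$ extends to a line bundle $L$ on $Y$, and that $S$ is cut out on $V$ by $h\in H^0(Y,L)$. Put
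$$
\Gamma_1=H^0(Y,E\otimes L^{-1})\oplus\CC,\qquad \Gamma_k=H^0(Y,E\otimes L^{-k})\quad(k\geq2).
$$
The normal bundle of $S$ in $Y$ is $N=(E\oplus L)|_S$, so there are maps
$$
\Gamma_k\longrightarrow H^0(S,N\otimes L^{-k})\xleftarrow{\ d_k\ }H^0(S,\TTT_Y|_S\otimes L^{-k}).
$$
Here $d_k$ is given by differentiating $(f,h)$, and it is injective by \eqref{van}. Let $a_k$ be the rank of the first map, and $b_k$ the rank of $d_k$.

\begin{proposition}\label{wps}
Assume that there are positive integers $m_k\leq a_k-b_k$, $1\leq k\leq r$, with $m_1\geq2$ and $m_1+\dots+m_r=n+1$. Then $B$ is birational to $P=\PP(1^{m_1},\dots,r^{m_r})$, and $J$ has a symplectic model $X$ with a Lagrangian fibration $X\to P$ birational to $J\to B$. The variety $X$ is irreducible symplectic. It is singular if $r\geq2$.
\end{proposition}

\begin{proof}
\emph{The family.} Choose subspaces $W_k\subset\Gamma_k$ of dimension $m_k$ that inject into $\operatorname{coker}d_k$. The vectors $(g,-1)$ with $g$ small span $\Gamma_1$, so we can arrange that $W_1$ contains such a vector $w^0$. Put $W=\bigoplus W_k$, with $W_k$ of weight $k$, and $P=\PP(W)$. Let $t$ be the tautological section of $L$ on $\Tot(L)$. For $w=(w_k)\in W$, consider the zero scheme $X_w\subset\Tot(L)$ of the section
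$$
F_w=(f,h)+tw_1+t^2w_2+\dots+t^rw_r
$$
of $E\oplus L$. It is smooth along its divisor $\{t=0\}=S$. For $w=w^0$, it is isomorphic to $\{f+hg=0\}\subset Y$, so its component containing $S$ is a Fano 3-fold $V^0\in\BBB$ close to $V$.

For a linear form $\lambda$ on $W_1$ with $\lambda(w^0)=1$, let $U=\{w\in W\mid\lambda(w_1)=1\}$. These affine spaces are open in $P$, and they cover the complement of a subset of codimension $m_1\geq2$. In the family of the $X_w$ over $U$, take the component containing $S\times U$ of the locus where the family is smooth. Compactify it to a smooth variety $\XXX$, projective over $U$. The generic fiber of $\XXX\to U$ is irreducible and has a smooth rational point, so all fibers are connected. Hence the fiber over $w^0$ is $V^0$, and we are in the setting of Sect.~\ref{neron}.

A splitting of the normal sequence of $S$ in $X_w$ would give $v$ with $w_1|_S+d_1(v)=0$. As $w_1\neq0$, there is no such $v$. This is condition (a).

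\emph{Rigidity.} Let $A=\CC$ or $\CC[\epsilon]/(\epsilon^2)$, and $w,w'\in W\otimes A$. Suppose that $\phi$ is an $A$-isomorphism between the subschemes $\{t^{r+1}=0\}$ of $X_w$ and $X_{w'}$ which is the identity on $S$. We claim that $w'_k=c^kw_k$ for all $k$, for some unit $c\in A$.

After rescaling $t$, we may assume that $\phi$ is the identity on the conormal bundle of $S$. Let $i,i'$ be the two inclusions into $\Tot(L)$. Assume by induction that $w_j=w'_j$ for $j<k$, and that $i'\phi\equiv i$ modulo $t^k$. Modulo $t^{k+1}$, these maps differ by $t^kv$, where
$$
v\in H^0\bigl(S,(\TTT_Y\oplus L)|_S\otimes L^{-k}\bigr)\otimes A .
$$
The second component of $v$ is zero, by our normalization if $k=1$, and by \eqref{van} if $k\geq2$. The equations $i^*F_w=0$ and $(i'\phi)^*F_{w'}=0$ then give $(w'_k-w_k)|_S+d_k(v)=0$. By the choice of $W_k$, we get $w'_k=w_k$, and then $v=0$. This proves the claim.

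For two points of $U(A)$, we must have $c=1$. Taking $A=\CC[\epsilon]/(\epsilon^2)$ gives condition (b) with $k=r$. Taking $A=\CC$ shows that $U^\circ\to B$ is injective. So $P$ is birational to $B$.

\emph{The model.} Fix one chart $U$. Each of the finitely many prime divisors $D\subset P\setminus U^\circ$ meets some chart. Proposition \ref{criterion} gives a divisor $G_D$, the identity component of $G$ over $D$, which has multiplicity one over $D$ and along which $\sigma$ is generically nondegenerate. Choose a smooth projective compactification of $\JJJ_{U^\circ}$ over $P$ on which all the $G_D$ appear as divisors. Remove $\operatorname{div}(\sigma^n)$ from it, and apply Lemma \ref{sacca}. We obtain $X\to P$. Over every prime divisor of $P$, it has a component of multiplicity one.

\emph{Irreducibility.} As in \cite{LLX}, we use the decomposition theorem \cite{HP}. Since $X$ is symplectic, it has a finite quasi-\'etale cover $X'=\prod X_i$, where at most one factor is an abelian variety and the others are irreducible symplectic. Let $X'\to P'\to P$ be the Stein factorization. The components of multiplicity one show that $P'\to P$ is \'etale in codimension one. The smooth locus of $P$ contains an affine space as a dense open subset, so it is simply connected, and $P'=P$.

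The pullback to $X'$ of an ample line bundle on $P$ is an exterior product of semiample line bundles. Hence $X'\to P$ is a product of fibrations $X_i\to P_i$. Each $P_i$ has positive dimension, because the fibers are isotropic and $X_i$ is symplectic. As $P$ has Picard number one, there is only one factor. It is not abelian, since $P$ is not. So $X'$ is irreducible symplectic. Every quasi-\'etale cover of $X$ is dominated by one of $X'$, so $X$ is irreducible too.

\emph{Singularity.} This argument is due to Koll\'ar; see \cite[Introduction]{LLX}. Let $r\geq2$, and assume that $X$ is smooth. Consider the chart $\CC^n/\mu_r\subset P$ centered at a coordinate point of weight $r$. As $m_1\geq2$, the group acts freely in codimension one. Let $X'$ be the normalization of $X\times_P\CC^n$. By equidimensionality and purity, $X'\to X$ is \'etale, so $\mu_r$ acts freely on $X'$. The fiber of $X'$ over $0$ is an invariant cycle, so its image in $X$ is divisible by $r$. Hence the class of a general fiber of $X\to P$ is divisible by $r$. This is impossible, since it has intersection number $1$ with the closure of the zero section.
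\end{proof}

\section{Primitive Fano 3-folds}\label{primitive}

A Fano 3-fold is \emph{primitive} if it is not the blow-up of a Fano 3-fold along a smooth irreducible curve. By \cite{IP}, \cite{MM}, there are 19 primitive families with $n>0$. Their general members are listed below. In the fourth column, $k^m$ stands for $m_k=m$.

\begin{center}\small
\begin{tabular}{llrl}
family & $V$ & $n$ & weights\\ \hline
1.1 & $(6)\subset\PP(1^4,3)$ & 52 & $1^{18},2^{15},3^{10},4^6,5^3,6$\\
1.2 & $(4)\subset\PP^4$ & 30 & $1^{16},2^{10},3^4,4$\\
1.3 & $(2,3)\subset\PP^5$ & 20 & $1^{14},2^6,3$\\
1.4 & $(2,2,2)\subset\PP^6$ & 14 & $1^{12},2^3$\\
1.5 & $(1,1,2)\subset\Gr(2,5)$ & 10 & $1^{10},2$\\
1.6 & linear section of $\operatorname{OG}(5,10)$ & 7 & $1^8$\\
1.7 & linear section of $\Gr(2,6)$ & 5 & $1^6$\\
1.8 & linear section of $\operatorname{LG}(3,6)$ & 3 & $1^4$\\
1.9 & linear section of the adjoint variety of $G_2$ & 2 & $1^3$\\
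1.11 & $(6)\subset\PP(1^3,2,3)$ & 21 & $1^{15},2^6,3$\\
1.12 & $(4)\subset\PP(1^4,2)$ & 10 & $1^{10},2$\\
1.13 & $(3)\subset\PP^4$ & 5 & $1^6$\\
1.14 & $(2,2)\subset\PP^5$ & 2 & $1^3$\\
2.2 & double $\PP^1\times\PP^2$, branch divisor $(2,4)$ & 20 & $1^{15},2^6$\\
2.6 & divisor $(2,2)$ in $\PP^2\times\PP^2$ & 9 & $1^9,2$\\
2.8 & double $\Bl_p\PP^3$, anticanonical branch divisor & 9 & $1^9,2$\\
2.18 & double $\PP^1\times\PP^2$, branch divisor $(2,2)$ & 2 & $1^3$\\
3.1 & double $(\PP^1)^3$, branch divisor $(2,2,2)$ & 8 & $1^8,2$\\
3.2 & divisor in $\PP_{\PP^1\times\PP^1}(\OOO\oplus\OOO(-1,-1)^{\oplus2})$ & 3 & $1^4$
\end{tabular}
\end{center}

\begin{proposition}\label{table}
For these $V$, and for any smooth $S\in|-K_V|$, the hypothesis of Proposition \ref{wps} holds with the weights in the table.
\end{proposition}

\begin{proof}
In each row, the number of weights is $n+1$. We have to check that $m_k\leq a_k-b_k$.

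\emph{Weighted complete intersections.} Let $Y$ be the smooth locus of $\PP(c_0,\dots,c_N)$, let $E=\bigoplus\OOO(e_i)$ and $L=\OOO(\iota)$. Put $s(m)=h^0(\OOO_S(m))$. Then $s(m)=0$ for $m<0$, $s(0)=1$, and $s(m)=2+\frac12m^2\,\OOO_S(1)^2$ for $m>0$. All these sections come from $Y$. The Euler sequence and \eqref{van} give
$$
a_k-b_k=\delta_{k1}+\sum_is(e_i-k\iota)-\sum_js(c_j-k\iota).
$$
This yields the rows 1.1--1.4 and 1.11--1.14. For instance, in case 1.1 we get $1+27-4-6=18$, $18-3=15$, $11-1=10$, and then $6$, $3$, $1$.

\emph{Sections of homogeneous spaces.} In cases 1.5--1.9, let $Y$ be the homogeneous space, $d=\dim Y$ and $L=\OOO(1)$. We have $(a_1,a_2)=(10,1)$ in case 1.5, and $a_1=d-2=n+1$ in the others. It remains to show that $b_k=0$. By the Koszul resolution of $\OOO_S$, it suffices to prove that
\begin{equation}\label{bott}
H^q(Y,\TTT_Y(-m))=0\qquad\text{for }0\leq q\leq d-2,\ m>q .
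\end{equation}
For $q=0$, this holds because $Y$ is not a projective space.

Let $\alpha$ be the simple root defining $Y$, $\omega$ its fundamental weight, and $\vartheta$ the highest root. In the first four cases, $\TTT_Y$ and $\Omega^1_Y$ are irreducible, with highest weights $\vartheta$ and $-\alpha$. For $G_2$, there is an exact sequence $0\to F\to\TTT_Y\to\OOO(1)\to0$, where $F$ and $F^\vee$ are irreducible with highest weights $\vartheta-\alpha$ and $-\alpha$.

For $j\geq1$, the weight $j\omega-\alpha$ is dominant or singular for the dot action. So by Bott's theorem, $\Omega^1_Y(j)$ has no higher cohomology. For $j\leq0$ and $2\leq p\leq d-2$, we have $H^p(\Omega^1_Y(j))=0$ by Akizuki--Nakano vanishing and because $h^{1,p}(Y)=0$. Serre duality gives \eqref{bott} for $q\geq2$.

For $q=1$, a nonzero group would require the dot reflection in $\alpha$ to carry the highest weight to a dominant weight. In the first four cases, this is prevented by a neighbor of $\alpha$ in the Dynkin diagram which is orthogonal to $\vartheta$. For $F(-m)$, the reflected weight has coefficient $3-3m<0$ at the short simple root. This proves \eqref{bott}.

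\emph{Picard number at least two.} For a double cover of $Z$ branched in $|2M|$, take $Y=\Tot(M)$, $E=M^2$ and $L=-K_Z-M$. Any line bundle pulled back from $Z$ has surjective restriction of sections from $Y$ to $V$. In cases 2.6 and 3.2, let $Y=Z$ be the ambient 4-fold.

In case 3.2, let $(x_0:x_1)$ and $(s_0:s_1)$ be coordinates on $\PP^1\times\PP^1$, and $\xi$ the tautological class. The fiber coordinates are $u$, of class $\xi$, and $z_0,z_1$, of class $\xi+(1,1)$. One has $E=2\xi+(2,3)$ and $L=\xi+(2,1)$. The ten sections of $L$ give all the sections of $-K_V$.

In all six cases, $Z$ is toric, and for each of its toric prime divisors $D_j$ the class $L-D_j$ is effective and nonzero on $V$. Hence $D_j-kL$ has negative degree on $S$. The Euler sequence and \eqref{van} give $H^0(\TTT_Z|_S\otimes L^{-k})=0$. So $b_k=0$ in cases 2.6 and 3.2, and $b_k=h^0(S,M\otimes L^{-k})$ for the double covers.

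In case 3.2, the three sections $us_0^2,us_0s_1,us_1^2$ of $E\otimes L^{-1}$ are independent on $S$, so $a_1\geq4$. In the other cases, $a_k=\delta_{k1}+l_k-l_{k+1}$, where $l_k=h^0(V,E\otimes L^{-k})$. We have $l_3=b_2=0$, and the remaining values are:
$$
\begin{array}{c|ccccc}
&2.2&2.6&2.8&2.18&3.1\\ \hline
l_1&23&9&10&2&9\\
l_2&6&1&1&0&1\\
b_1&3&0&1&0&1
\end{array}
$$
They give the weights in the table.
\end{proof}

\section{Specializations and blow-ups}\label{blowups}

For a smooth curve $C$ of genus $g$ on a K3 surface, let $P_C$ be the relative Jacobian over the smooth members of $|C|$. Assume that the class of $C$ is primitive. Then $P_C$ has a smooth symplectic model of type $K3^{[g]}$. For $g\geq2$, it is the Beauville--Mukai moduli space of sheaves with Mukai vector $(0,C,1-g)$ for a generic polarization; see \cite{Yo}. For $g=1$ it is the Jacobian K3 surface, and for $g=0$ it is a point.

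\begin{lemma}\label{all}
If $J$ has a symplectic model for the general flags of some family, then it has one for all flags of this family, and all these models have the same type.
\end{lemma}

\begin{proof}
The flags of the family are parametrized by an irreducible variety. So any two of them belong, together with a general flag, to a family $(S_\tau,V_\tau)$ over a smooth connected curve $T$. After a finite base change, this family is marked and defines a section of the smooth morphism $\FFF\times_\KKK T\to T$. Take the connected component containing the section. Its general fiber is connected, and its fiber over any $\tau$ has the stack $\BBB$ of $(S_\tau,V_\tau)$ as a connected component.

By Lemma \ref{coarse}, the locus with trivial automorphisms is quasi-projective and dense in every fiber. Let $\YYY$ be the relative intermediate Jacobian over it. By Lemma \ref{extend}, we can apply Lemma \ref{special} at every point of $T$. Hence all the flags $(S_\tau,V_\tau)$ have symplectic models. Each point of $T$ has a neighborhood in which all but countably many points have its type, so the type is constant.
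\end{proof}

\begin{proposition}\label{exist}
For every flag, $J$ has a symplectic model, whose type depends only on the family of $V$. If $V$ is the blow-up of a Fano 3-fold $V'$ along a smooth curve $C$ of genus $g$, this type is the product of the type attached to $V'$ and of $K3^{[g]}$.
\end{proposition}

\begin{proof}
We use induction on $\rho$. If $n=0$, then $J$ is a point. By Lemma \ref{all}, we may assume that the flag is general. The primitive case follows from Propositions \ref{wps} and \ref{table}. So let $V=\Bl_CV'$, with exceptional divisor $\Sigma$.

Assume first that $V$ is not in the family 2.1. Then $|-K_V|$ has no base points \cite{IP}. So $S\cap\Sigma$ is smooth and connected, and hence is a section of $\Sigma\to C$. Therefore $S$ maps isomorphically onto an anticanonical surface in $V'$ containing $C$. The class of $C$ is primitive in $\Pic S$, because $\Sigma$ is primitive in $\Pic V$ and $\Pic V$ is primitive in $\Pic S$.

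Let $J'\to B'$ be the system of $(S,V')$. Blowing up defines a rational map $B'\times|C|\dashrightarrow B$. It is generically injective, since the marking determines the contraction and its center. Both sides have dimension $h^{2,1}(V')+g=n$, so the map is birational. The decomposition $J(V)=J(V')\times J(C)$ holds in families. Hence $J$ is birational to $J'\times P_C$, and we apply the induction hypothesis to $(S,V')$.

In case 2.1, $V'\subset\PP(1,1,1,2,3)$ has an equation
$$
f=z^2-y^3-p_4(x)y-p_6(x)=0,
$$
and $C$ is a fiber of the projection $V'\dashrightarrow\PP^2_x$. The image of $S$ is $S'=\{f=q(x)=0\}$, where $Q=\{q=0\}$ is a conic through the image of $C$. The surface $S'$ has a node at $x=0$, and $S$ is its minimal resolution. It is elliptic over $Q$ and has a section.

Let $U$ be the 21-dimensional space of forms $\gamma=y\gamma_2(x)+\gamma_4(x)$ of degree 4, and $V'_\gamma=\{f+q\gamma=0\}$. Blowing up $V'_\gamma$ along the fiber over a point of $Q$ gives a rational map $U\times Q\dashrightarrow B$. An isomorphism between two of the $V'_\gamma$ which is the identity on $S'$ has the form
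$$
(x,y,z)\mapsto(x,\ y+cq,\ z+\ell(x)q).
$$
The equations have no terms in $y^2$ and no terms linear in $z$, so $c=\ell=0$. The map $U\times Q\dashrightarrow B$ is thus generically injective, hence birational, as $n=22$. So $J$ is birational to $J_0\times S$, where $J_0$ is the relative intermediate Jacobian of the $V'_\gamma$.

We now deform $q$ to $h_\tau=q+\tau y$. For general $\tau$, the surface $S_\tau=\{f=h_\tau=0\}$ is smooth. Let $H_d$ be a complement of the multiples of $q$ in $\CC[x]_d$, and put
$$
W_1=(yH_2\oplus H_4)\oplus\CC,\qquad W_2=\CC y\oplus H_2,\qquad W_3=\CC .
$$
In terms of the coordinate ring of $S_\tau$, the image of $d_1$ is spanned by the derivatives of $(f,h_\tau)$ along $\partial_y$ and $x_i\partial_z$, while $d_2=d_3=0$. For $\tau=0$, these derivatives are $(-3y^2-p_4,0)$ and $(2x_iz,0)$, so each $W_k$ is a complement of the image of $d_k$. The same then holds for general $\tau$.

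By the proof of Proposition \ref{wps}, for general $\tau$ the base of the system of $(S_\tau,V')$ is birationally parametrized by the 3-folds
$$
f+h_\tau g_1+h_\tau^2g_2+h_\tau^3g_3=0,\qquad (g_1,-1)\in W_1,\ g_2\in W_2,\ g_3\in W_3 .
$$
For $\tau=0$, these are exactly the $V'_\gamma$, each taken once. We conclude by applying Lemma \ref{special} to the product of $S$ with the relative intermediate Jacobian of this family.
\end{proof}

\section{Smooth models}\label{smooth}

It remains to identify the models for the eight rows of the table in which all weights equal $1$. By Proposition \ref{exist}, we may use any convenient flag in each family.

\begin{proposition}\label{types}
The symplectic models of $J$ are manifolds of type OG10 for the families 1.7 and 1.13, and of type $K3^{[n]}$ for 1.6, 1.8, 1.9, 1.14, 2.18 and 3.2.
\end{proposition}

\begin{proof}
\emph{Family 1.13.} If $S=\{f=q=0\}\subset\PP^4$, then $B$ is birationally parametrized by the cubics $f+\ell q=0$, with $\ell$ linear. These are hyperplane sections of the nodal cubic 4-fold $f+x_5q=0$. Include it in a general pencil of cubic 4-folds. For a general member, the relative intermediate Jacobian of the hyperplane sections has a model of type OG10 \cite{LSV}. Now apply Lemma \ref{special}.

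\emph{Families 1.6--1.9 and 1.14.} We use the following classical links. In each of them, $\Bl_{C_1}V_1$ and $\Bl_{C_2}V_2$ are isomorphic or differ by a flop, and their anticanonical systems are base point free and contract no divisor. Here $V_1$ and $C_1$ are general. See \cite[Chapters 3 and 4]{IP} for the first four links, and \cite{IMr} for the last one.
\begin{center}\small
\begin{tabular}{llll}
$V_1$ & $C_1$ & $V_2$ & $C_2$\\ \hline
1.14 & line & $\PP^3$ & genus 2, degree 5\\
1.9 & line & quadric & genus 2, degree 7\\
1.8 & line & $\PP^3$ & genus 3, degree 7\\
1.6 & conic & quadric & genus 7, degree 10\\
1.13 & elliptic quintic & 1.7 & elliptic quintic
\end{tabular}
\end{center}
A general anticanonical surface $S$ of the blow-ups avoids the flopping curves and meets each exceptional divisor in a section. So it embeds in both $V_i$ and contains both $C_i$. The classes of the $C_i$ are primitive on $S$, since in each case $C_i$ is rational, or elliptic, or has $C_i^2/2$ squarefree. Let $J_i\to B_i$ be the system of $(S,V_i)$.

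The flop and the contractions extend to nearby fibers in families \cite[Sect.~11]{KM}. They are defined by fixed classes in $\Pic S$, so they give mutually inverse rational maps between $B_1\times|C_1|$ and $B_2\times|C_2|$. A flop preserves the intermediate Jacobian. Hence $J_1\times P_{C_1}$ is birational to $J_2\times P_{C_2}$.

For the first four links, this says that $J_1$ is birational to $P_{C_2}$. For the last one, it says that $X_1\times S_1$ is birational to $X_2\times S_2$, where the $S_i$ are K3 surfaces and the $X_i$ are irreducible symplectic models of the $J_i$. On each product, the 2-form of rank two is unique up to a scalar, and the leaves of its kernel are the 10-dimensional factors. So $X_2$ is birational to $X_1$.

\emph{Families 2.18 and 3.2.} Let $s$ be the coordinate on the factor $\PP^1$ in case 2.18, and as in Sect.~\ref{primitive} in case 3.2. Put $h'=h$ in the first case and $h'=uh$ in the second. By the proof of Proposition \ref{wps}, for a general flag $B$ is birationally parametrized by the 3-folds $f+g(s)h'=0$, where $g$ is a binary form of degree $n-1$.

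Both $f$ and $h'$ are quadratic forms in four variables, with coefficients depending on $s$. In case 2.18, the variables are the coordinates on $\PP^2$ and the fiber coordinate of $M$. In case 3.2, they are $z_0,z_1,ux_0,ux_1$; passing to these variables contracts $\{u=0\}$ onto a smooth rational curve, which does not change the intermediate Jacobian. So our 3-folds become quadric surface fibrations over $\PP^1$. Their intermediate Jacobians are, in families, the Jacobians of the curves of rulings $\zeta^2=\det(f+gh')$.

These curves are the sections $\lambda=g(s)$ of the surface
$$
S^\sharp=\{\zeta^2=\det(f+\lambda h')\},
$$
a double cover of $\PP(1,1,n-1)$ branched in degree $2n+2$. By Bertini's theorem, the branch curve is smooth away from the point $s_0=s_1=0$. It has a node at this point in case 2.18, and it avoids this point in case 3.2. So $S^\sharp$ is a nodal K3 surface. Our curves form a dense subset of a complete linear system on it, of primitive class with square $2n-2$. Hence $J$ is birational to the corresponding variety $P_C$.
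\end{proof}

\section{Symplectic compactification}\label{final}

\begin{theorem}\label{main}
Let $(S,V)$ be any K3-Fano flag with $n=h^{2,1}(V)>0$, and let $J\to B$ be its integrable system.

(i) There is a projective symplectic variety $\bar J$ with $\QQ$-factorial terminal singularities and a Lagrangian fibration $\bar J\to\bar B$, such that $B$ is open in $\bar B$ and the restriction over $B$ is $J\to B$ with its form $\sigma$.

(ii) The type of $\bar J$ depends only on the family of $V$, and $b_2(\bar J)\geq24-\rho(V)$.

(iii) $\bar J$ is irreducible symplectic, except for the families 2.1, 2.3, 2.5, 2.10. For these, it has the type of the product of a K3 surface with the variety attached to 1.11, 1.12, 1.13, 1.14 respectively.

(iv) $\bar J$ is singular exactly for the families
$$
1.1,\ 1.2,\ 1.3,\ 1.4,\ 1.5,\ 1.11,\ 1.12,\ 2.1,\ 2.2,\ 2.3,\ 2.6,\ 2.8,\ 3.1 .
$$
In these cases, $J$ is not birational to any smooth projective symplectic variety. When $\bar J$ is smooth and irreducible, it is of type OG10 for the families 1.7, 1.13, 2.11, and of type $K3^{[n]}$ for all the others.

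(v) If $V$ is a general member of a primitive family, then for every $S$ the base $\bar B$ is the weighted projective space whose weights are given in Sect.~\ref{primitive}.
\end{theorem}

\begin{proof}
(i) By Proposition \ref{exist}, $J$ has a symplectic model. By Lemmas \ref{coarse} and \ref{extend}, we can apply Lemma \ref{complete}.

(ii) The first assertion is Proposition \ref{exist}. For the second, take a very general flag. As $\FFF\to\KKK$ is smooth, the transcendental Hodge structure of $S$ has rank $22-\rho$. It is irreducible, so the map $\theta$ of Lemma \ref{extend} embeds it into the transcendental part of $H^2(\bar J,\QQ)$. An ample class on $\bar J$ and the pullback of an ample class on $\bar B$ give two more independent classes.

(iii), (iv) For the primitive families, see Propositions \ref{wps}, \ref{table} and \ref{types}. For the others, we use Proposition \ref{exist}. If $n=1$, it gives a K3 surface, by induction on $\rho$. By \cite{MM}, the imprimitive families with $n\geq2$ are the following:
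\begin{itemize}
\item[--] 2.4, 2.7, 2.9, 2.12, 2.13, 2.15, 2.19, 3.3, 3.9, which are blow-ups of Fano 3-folds with $h^{2,1}=0$ along curves of genus $n$;
\item[--] 2.11, 2.16, 3.4, which are blow-ups of 1.13, 1.14, 2.18 along rational curves;
\item[--] 2.1, 2.3, 2.5, 2.10, which are blow-ups of 1.11, 1.12, 1.13, 1.14 along elliptic curves.
\end{itemize}
The assertions follow, since smoothness and irreducibility depend only on the type.

(v) Let $X\to P$ be the fibration from Proposition \ref{wps}. The varieties $X$ and $\bar J$ are isomorphic in codimension one, and both fibrations are equidimensional. Hence the birational map $\bar B\dashrightarrow P$ is an isomorphism in codimension one. Every nonzero effective divisor on $P$ is $\QQ$-Cartier and ample. So this map carries an ample divisor to an ample divisor, and it is an isomorphism.
\end{proof}

\begin{remark}
For the families 1.1--1.4, $\bar J$ is singular with $b_2\geq23$, and $n-1=51,29,19,13$ is squarefree. The singular moduli spaces of sheaves on K3 surfaces, for generic polarizations, have dimension $2m^2k+2$ with $m\geq2$. So these four varieties are not deformations of such moduli spaces, nor of the 42-dimensional variety of \cite{LLX}.

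We have not determined the singularities of $\bar J$ or the exact value of $b_2$ in the singular cases. The family 1.11 has the same base $\PP(1^{15},2^6,3)$ as the variety of \cite{LLX}, and the families 1.5 and 1.12, as well as 2.6 and 2.8, have equal bases. This suggests that the corresponding types coincide, but we do not prove it.
\end{remark}

\end{document}
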